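\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{\uppercase{Chartwise Strong Factorization of Toric Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

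\begin{document}

\maketitle

\begin{abstract}
Oda conjectured that smooth fans with the same support have a common
refinement by smooth blow-ups.  We consider the version in which each
affine chart is blown up separately, and finitely many steps must lead
to the same charts on both sides.  In every dimension, we prove that
this version holds for all pairs of fans if and only if it holds for
certain explicit crepant resolutions of the hypersurfaces
$XY=\text{monomial}$.  These resolutions are indexed by words.  The
proof carries to all dimensions, for separate charts, the induction on
height used by Tschinkel and Zhang for threefolds.  We settle the
remaining problem for words in two letters and leave it open for
larger alphabets.
\end{abstract}

\section*{Introduction}

The simplest primitive relation with a nonzero right-hand side is
$e_1+e_2=e$.  It appears when a smooth toric variety is blown up along
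an orbit closure of codimension two.  Cox and von Renesse \cite{cvr}
studied how the primitive collections of a fan are related to those of
its simplicial refinements.  The main open problem about comparing
refinements is older.  Oda \cite{oda} conjectured that two smooth fans
with the same support can be made equal by performing smooth star
subdivisions on each of them.

If blow-downs are allowed as well, this is the weak factorization
theorem of Morelli \cite{morelli} and W{\l}odarczyk \cite{wlodarczyk}.
Karu \cite{karu} proved strong factorization along one valuation at a
time, and Adiprasito and Pak \cite{ap} proved it with weighted blow-ups
in place of smooth ones.  Tschinkel and Zhang \cite{tz} have just
proved Oda's conjecture in dimension three.  They fix a lattice vector
$v$ and use induction on the largest absolute value of a coordinate of
$v$ in a maximal cone.  This reduces the conjecture to the case where
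all coordinates are $0$ or $\pm1$.  Their reduction relies on the fact
that the walls, and the projections of the cones along $v$, are planar.

Here we make such a reduction in every dimension, for the
\emph{chartwise} form of the conjecture.  In this form a step blows up
a single affine chart and leaves its neighbors alone.  Unlike
factorization along a valuation, it asks for one finite process that
serves all valuations at once.  Our theorem says that chartwise
factorization in dimension $n$ is equivalent to its special case for a
family of crepant resolutions of
\[
XY=T_1^{r_1}\cdots T_{n-1}^{r_{n-1}}.
\]

The result is a reduction.  We prove neither Oda's conjecture nor its
chartwise form in any dimension greater than three.  What we show is
that, for the chartwise form, no difficulty exists beyond the one
presented by these hypersurfaces.

Several ideas come from earlier work.  The induction on height, and the
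plan of making the cones of maximal height common to both sides, appear
in \cite{tz}.  Anchors, and the removal of cones in an order determined
by the anchor, appear in \cite{ap}.  Subdividing where a linear form
takes its extreme values goes back to De Concini and Procesi
\cite{dcp}.  The new parts are a height bound for that procedure in all
dimensions (Lemma~\ref{cut}) and a way to handle the places where two
walls of maximal height meet (Propositions~\ref{wedge} and
\ref{sweep}).

\subsection*{Notation}
Fix a lattice $N$ of rank $n$ with dual $M$, and put
$N_\R=N\otimes\R$.  A \emph{chart} is a cone generated by a basis
$e_1,\dots,e_n$ of $N$.  These vectors are its \emph{generators}, and
the members $x_1,\dots,x_n$ of the dual basis are its \emph{forms}.

A \emph{dissection} $\cA$ is a finite set of charts with disjoint
interiors, and $|\cA|$ denotes their union, the \emph{support}.  The
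charts need not meet along faces.  For example, every basis of $N$
gives a dissection of $N_\R$ into $2^n$ \emph{orthants}.

Let $h\in M$.  A chart is \emph{adapted} to $h$ if $h$ does not change
sign on it, and a dissection is adapted to $h$ if all of its charts
are.  A pair of generators is \emph{$h$-mixed} if $h$ is positive on
one and negative on the other.

\subsection*{Outline of the paper}
Section 1 states the main theorem and shows how to adapt a chart to a
linear form without increasing its height.  The charts of maximal
height come in two kinds, collars and wedges, which occupy Sections 2
and 3.  Section 4 proves the theorem.  Section 5 discusses the problem
about words that remains.

\section{Splits and the Main Theorem}

\subsection{Splits}

\begin{definition}
To \emph{split} a pair $\{e_i,e_j\}$ of generators of a chart $\sigma$
is to replace $\sigma$ by its two \emph{children}
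$\sigma\cap\{x_i\ge x_j\}$ and $\sigma\cap\{x_j\ge x_i\}$.  A
\emph{refinement} of a dissection is the result of finitely many
splits.  Two dissections are \emph{joinable} if they have a common
refinement.
\end{definition}

The word refinement will always have this meaning.  The child
$\sigma\cap\{x_i\ge x_j\}$ keeps $e_i$ and loses $e_j$.  Its generators
and forms come from those of $\sigma$ by the replacements
\begin{equation}
\label{child}
e_j\longmapsto e_i+e_j,\qquad x_i\longmapsto x_i-x_j .
\end{equation}
The two children are the maximal cones of the blow-up of affine space
along a coordinate subspace of codimension two.  The only primitive
collection of that fan is $\{e_i,e_j\}$.

Chartwise strong factorization in dimension $n$ is the statement
\begin{itemize}
\item[$\mathrm F(n)$:] in rank $n$, any two dissections with the same
support are joinable.
\end{itemize}
It is trivial for $n\le1$.  It applies in particular to the sets of
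maximal cones of two smooth complete fans.  Using $\mathrm F(n)$
repeatedly gives a common refinement of any finite number of
dissections with the same support.

Different charts are split independently.  Therefore, to join $\cA$ and
$\cB$, we may first refine them, then divide them into corresponding
parts with equal supports, and finally join these parts one by one.  In
particular, common charts may be discarded.  Also, if $|\cA|=|\cB|$ and
$\cA$ is adapted to all forms of all charts of $\cB$, then each chart
of $\cA$ lies in a chart of $\cB$, and we may treat the charts of $\cB$
separately.

\subsection{Chains}
Let $N=\Z^k\times\Z$, with coordinates $y_1,\dots,y_k,t$.

\begin{definition}
Let $a_1\cdots a_r$ be a word in the letters $1,\dots,k$, and put
$s_j=y_{a_1}+\cdots+y_{a_j}$, with $s_0=0$.  The \emph{chain} of this
word is the dissection with charts
\[
\{y_1,\dots,y_k\ge0,\ \ s_{j-1}\le t\le s_j\},\qquad j=1,\dots,r.
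\]
\end{definition}

The $j$th cone is a chart because its forms $t-s_{j-1}$, $s_j-t$ and
$y_b$ for $b\ne a_j$ are a basis of $M$.  If the letter $a$ occurs
$r_a$ times, then the support is the cone of the affine toric variety
$XY=\prod_a T_a^{r_a}$.  The charts meet along faces, and all their
generators satisfy $\sum y_a=1$.  Thus the chain is a crepant
resolution of this variety.  Rearranging the word changes neither the
support nor the rays.

\begin{example}
The words $12$ and $21$ give the two ways of subdividing the cone over
a unit square by a diagonal.  Splitting the diagonal in each of the
four charts joins them.  This is the usual resolution of the Atiyah
flop.\hfill\qed
\end{example}

\begin{theorem}[Main Theorem]
\label{main}
For every $n\ge2$, the following are equivalent:
\begin{enumerate}
\item $\mathrm F(d)$ holds for all $d\le n$.
\item Whenever two words in $n-1$ letters are rearrangements of each
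other, their chains are joinable.
\end{enumerate}
\end{theorem}

\subsection{Heights}
An \emph{anchor} is a primitive vector $v\in N$.  The \emph{index} of
$h\in M$ is $|h(v)|$.  The \emph{weight} of a generator $e_i$ of a
chart is $c_i=x_i(v)$, so that $v=\sum c_ie_i$.  The \emph{height} of
the chart is $\max|c_i|$, and the height of a dissection is the largest
height of its charts.  Indices and heights are unchanged when $v$ is
replaced by $-v$.

By \eqref{child}, splitting $\{e_i,e_j\}$ creates a form of index
$|c_i-c_j|$.  We call the pair \emph{harmless} if $c_ic_j\ge0$.  In
this case the new index is at most $\max(|c_i|,|c_j|)$.

\begin{lemma}
\label{cut}
Let $\sigma$ be a chart of height at most $m$, and let $h\in M$ have
index at most $m$.  By splitting only $h$-mixed pairs, one can refine
$\sigma$ to a dissection of height at most $m$ that is adapted to $h$.
If $\sigma$ has height less than $m$, then one can also arrange that
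every form of index $m$ in this dissection equals $\pm h$.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is not adapted.  Let $A>0$ and $-B<0$ be the
largest and smallest values of $h$ on its generators, and call a
generator \emph{extreme} if it attains one of them.  For generators
$p,q$ with $h(p)=A$ and $h(q)=-B$, put
\[
\delta(p,q)=\begin{cases}0&c_pc_q\ge0\\ |c_p-c_q|&c_pc_q<0.\end{cases}
\]
Choose $p,q$ so that this is minimal.  We use lexicographic induction
on
\[
(A+B,\ \text{number of extreme generators},\ \delta(p,q)).
\]
The value of $h$ on the sum of a mixed pair lies strictly between $-B$
and $A$.  Hence a child that loses an extreme generator is adapted or
has a smaller triple.

If $c_pc_q\ge0$, split the harmless pair $\{p,q\}$.  Both children lose
an extreme generator.  Otherwise, replacing $v$ by $-v$ if necessary,
we have $c_p>0>c_q$.

Suppose that some generator $w$ has $c_wh(w)<0$.  If $c_w>0$, split
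$\{p,w\}$, which is mixed and harmless.  One child loses $p$.  The
other keeps $p$ and $q$, and $c_p$ becomes $c_p-c_w$, so that
$\delta(p,q)$ drops.  If $c_w<0$, argue in the same way with $\{q,w\}$.

It remains to consider the case where $c_wh(w)\ge0$ for every
generator $w$.  Then
\[
c_p-c_q\le Ac_p-Bc_q+\sum_{w\ne p,q}c_wh(w)=h(v)\le m.
\]
If $c_p-c_q<m$, split $\{p,q\}$.  If $c_p-c_q=m$, then $A=B=1$ and
$c_wh(w)=0$ for $w\ne p,q$.  Should some such $w$ have $h(w)\ne0$, it
is extreme and has weight zero.  It then forms a mixed harmless pair
with $p$ or $q$, and splitting this pair removes an extreme generator
from both children.  If there is no such $w$, then $h=x_p-x_q$, and
splitting $\{p,q\}$ gives two adapted charts.

Every split above is harmless or creates a form of index less than $m$,
except the last one, which creates $\pm h$.  This proves both
assertions.
\end{proof}

\section{Collars}

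In this section and the next, fix an anchor $v$ and an integer
$m\ge2$.

\subsection{Charts of Maximal Height}

\begin{definition}
A chart is \emph{low} if its height is less than $m$.  It is an
\emph{$\ell$-collar} if $\ell$ is one of its forms, $\ell$ has index
$m$, and its other forms have index less than $m$.  It is a
\emph{wedge} if one weight is $m$, one is $-m$, and the others have
absolute value less than $m$.
\end{definition}

Splitting two generators of equal weight changes one of these weights
to zero in each child.  Hence every chart of height at most $m$ can be
refined to low charts, collars and wedges.

The \emph{base} of an $\ell$-collar is its facet in $\ker\ell$, and the
remaining generator is its \emph{apex}.  The collar is \emph{normal} if
$\ell(v)c_i\le0$ for every generator $e_i$ of the base.  Adding
$\sum a_ie_i$ to the apex changes $c_i$ to $c_i-a_i\ell(v)$.  It
follows that a normal $\ell$-collar is determined by its base.

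\begin{lemma}
\label{collar}
Let $\sigma$ be an $\ell$-collar with base $\tau$.
\begin{enumerate}
\item If $\cT$ is a refinement of $\{\tau\}$ in the lattice
$N\cap\ker\ell$, then $\sigma$ has a refinement consisting of low
charts and the normal $\ell$-collars on the members of $\cT$.
\item If $h\in M$ has index less than $m$, then $\sigma$ has a
refinement by low charts and $\ell$-collars that is adapted to $h$.  It
can be obtained without splitting any pair in $\ker\ell$ that is not
$h$-mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the apex.  If $\ell(v)c_i>0$, split $\{u,e_i\}$.  In the
child that keeps $u$, the form $\ell$ becomes $\ell-x_i$, so this child
is low.  The other child is an $\ell$-collar on $\tau$ in which $c_i$
has become $c_i-\ell(v)$.  Doing this for each such $i$
\emph{normalizes} the collar.  In a normal collar, every pair in the
base is harmless, and splitting it gives two $\ell$-collars.
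Alternating these two operations proves (1).

For (2), obtain $\cT$ from $\tau$ by splitting mixed pairs until it is
adapted to $h$.  This is possible by Lemma~\ref{cut}, used in
$N\cap\ker\ell$ with any anchor and a large bound.  Apply (1), and
adapt the low charts by Lemma~\ref{cut} with the bound $m-1$.  Now
consider one of the normal collars, say with $h\ge0$ on its base.  Its
apex $u$ satisfies
\begin{equation}
\label{apex}
mu=\pm v+\sum_i|c_i|\,e_i,
\end{equation}
the sum being over the generators of the base.  Therefore $h(u)>-1$.
Since $h(u)$ is an integer, the collar is already adapted to $h$.
\end{proof}

\subsection{Matching Collars}
In the fixed rank $n$, our induction on height concerns the statement
\begin{itemize}
\item[$\mathrm H(m)$:] two dissections with the same support are
joinable if, for some anchor, both have height at most $m$.
\end{itemize}
The freedom to change the anchor will be used for wedges.

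\begin{proposition}
\label{match}
Assume $\mathrm F(n-1)$ and $\mathrm H(m-1)$.  Let $\cA,\cB$ be
dissections with the same support, and let $L$ be a finite set of
primitive forms of index $m$ that are nonnegative on this support.  If
every chart of $\cA$ and $\cB$ is low or is an $\ell$-collar with
$\ell\in L$, then $\cA$ and $\cB$ are joinable.
\end{proposition}

\begin{proof}
Fix $\ell\in L$.  The $\ell$-collars of $\cA$ are exactly its charts
with a facet in $\ker\ell$.  They lie on one side of this hyperplane,
so their bases form a dissection.  Its support is the closure of the
interior of $|\cA|\cap\ker\ell$ in $\ker\ell$.  The same holds for
$\cB$.  By $\mathrm F(n-1)$, the two dissections by bases have a common
refinement.  Lemma~\ref{collar}(1) then makes the $\ell$-collars of
$\cA$ and $\cB$ equal, and the other charts that it creates are low.
After doing this for all $\ell\in L$, discard the collars and apply
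$\mathrm H(m-1)$ to the remaining charts.
\end{proof}

\section{Wedges}

Lemma~\ref{collar}(2) fails when $h$ has index $m$.  Where two walls of
index $m$ meet, cutting along one of them can create further walls of
index $m$.  We will confine these new walls to regions in which both
dissections have height one for a different anchor.

\subsection{Isolating the Intersection of Two Walls}
Let $\lambda$ be a wedge with generators $p,q,w_1,\dots,w_{n-2}$ and
corresponding forms $\xi,\eta,z_1,\dots,z_{n-2}$, where $\xi(v)=m$ and
$\eta(v)=-m$.  Note that $n\ge3$, since $v$ is primitive.  Put
\[
y=\xi+\eta,\qquad F=\ker\xi\cap\ker\eta,\qquad
\lambda^+=\{\xi,\,y,\,z_1,\dots,z_{n-2}\ge0\}.
\]
Thus $y(v)=0$ and $\lambda=\lambda^+\cap\{\eta\ge0\}$.  We consider a
dissection $\cD$ in either of two cases:
\begin{align*}
\text{Case I:}\ \ &|\cD|=\lambda,\ \text{and $\cD$ has height at most
$m$.}\\
\text{Case II:}\ \ &\lambda\subset|\cD|\subset\lambda^+,\ \text{and
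$\cD$ consists of low charts and $\xi$-collars.}
\end{align*}

\begin{proposition}
\label{wedge}
Assume $\mathrm F(n-2)$.  In both cases, there are refinements
\[
\Lambda_0\sqcup\{\lambda_\rho\}_\rho\ \text{ of }\ \{\lambda\}
\qquad\text{and}\qquad
\cD_0\sqcup\bigsqcup_\rho\cD_\rho\ \text{ of }\ \cD,
\]
where $\rho$ runs over one finite set, with the following properties:
\begin{enumerate}
\item $|\cD_\rho|=\lambda_\rho$, and there is an anchor $u_\rho$ for
which $\cD_\rho$ and $\lambda_\rho$ have height one.
\item $\Lambda_0$ consists of $\xi$-collars and $\eta$-collars.
\item $\cD_0$ has height at most $m$.
\item In Case {\rm II}, $\cD_0$ is adapted to $\eta$.  Its charts in
$\lambda$ are low charts, $\xi$-collars or $\eta$-collars, and its
other charts are low charts or $(-\eta)$-collars.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section.  The vectors $v$ and $q$ span
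a complement of $F$.  Let $\pi:N_\R\to F$ be the projection along this
complement.

\subsection{Traces on $F$}
Let $\rho$ be a chart of the lattice $N\cap F$.  We say that a chart
$\alpha\subset\lambda^+$ \emph{lies over} $\rho$ if
$\pi(\alpha)\subset\rho$ and every generator of $\alpha$ that belongs
to $F$ is a generator of $\rho$.  Let $\cO$ be the dissection of $F$
into the orthants of the basis $w_1,\dots,w_{n-2}$.  It contains
$\rho_0=\lambda\cap F$.

\begin{lemma}
\label{trace}
There are a refinement $\cR$ of $\cO$ and a refinement of $\cD$,
belonging to the same case as $\cD$, each of whose charts lies over a
member of $\cR$.  In Case {\rm II}, its collars can be taken to be
normal.
\end{lemma}

\begin{proof}
If $f$ is an integral form on $F$, then a positive multiple of
$f\circ\pi$ lies in $M$ and has index zero.  We can adapt any chart of
$\cD$ to it without leaving our case.  In Case I use Lemma~\ref{cut}.
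In Case II use Lemma~\ref{cut} with the bound $m-1$ for low charts and
Lemma~\ref{collar}(2) for collars.  Either way, a pair of generators in
$F$ is split only if it is $f$-mixed.  Moreover, since $\xi,y\ge0$ on
$\lambda^+$, a sum of two generators lies in $F$ only if both do.

Given $\alpha\in\cD$, extend its generators in $F$ to a basis of
$N\cap F$, and let $\cO_\alpha$ be the corresponding dissection into
orthants.  Adapt $\alpha$ to $f\circ\pi$ for each $f$ in the dual
basis.  No pair in $F$ is mixed, so no new generator in $F$ appears.
Each resulting chart therefore lies over a member of $\cO_\alpha$.

By $\mathrm F(n-2)$, there is a common refinement $\cR$ of $\cO$ and
all the $\cO_\alpha$.  We follow the splits leading from $\cO_\alpha$
to $\cR$.  Suppose that $\beta$ lies over $\rho$ and that the pair
$\{e,e'\}$ of $\rho$ is split.  Let $f$ be the form on $F$ with
$f(e)=1$ and $f(e')=-1$ that vanishes on the other generators of
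$\rho$, and adapt $\beta$ to $f\circ\pi$.  The only pair in $F$ that
can be split is $\{e,e'\}$, so the only possible new generator in $F$
is $e+e'$.  A resulting chart on which $f\circ\pi\ge0$ does not have
$e'$ as a generator.  Hence it lies over the child of $\rho$ that loses
$e'$.  The other resulting charts lie over the other child.

Finally, normalizing a collar splits only pairs containing the apex,
which is not in $F$.  So it preserves the property of lying over
$\rho$.
\end{proof}

From now on, $\cD$ denotes the refinement given by this lemma.

\subsection{Shrinking a Wedge}
Call a wedge \emph{good} if its forms are
$\xi,\eta,x_1,\dots,x_{n-2}$, where $x_i(q)=0$ whenever $x_i(v)=0$.
Here $q$ is always the generator of the original wedge $\lambda$, which
is itself good.  In a good wedge,
\begin{equation}
\label{good}
x_i=x_i\circ\pi\quad\text{whenever } c_i=x_i(v)=0.
\end{equation}
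Write $p',q',e_1,\dots,e_{n-2}$ for the generators of a good wedge.

If $c_i>0$, split $\{p',e_i\}$.  One child is an $\eta$-collar.  The
other is a good wedge in which $x_i$ has become $x_i-\xi$ and $c_i$ has
become $c_i-m<0$.  If $c_i<0$, split $\{q',e_i\}$.  One child is a
$\xi$-collar.  The other is a good wedge in which $x_i$ has become
$x_i-\eta$ and $c_i$ has become $c_i+m>0$.  We call either operation a
\emph{pull} at $e_i$.  Two successive pulls at $e_i$ restore all
weights and have the effect
\begin{equation}
\label{double}
x_i\longmapsto x_i-y.
\end{equation}
In particular, they lower $x_i(q)$ by one.

\begin{lemma}
\label{shrink}
The wedge $\lambda$ has a refinement consisting of $\xi$-collars,
$\eta$-collars, and one good wedge $\lambda_\rho$ with
$\lambda_\rho\cap F=\rho$ for each $\rho\in\cR$ contained in $\rho_0$.
\end{lemma}

\begin{proof}
The members of $\cR$ in $\rho_0$ form a refinement of $\{\rho_0\}$.  So
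it suffices to show that, after suitable pulls, a given pair
$\{e_i,e_j\}$ of a good wedge can be split into two good wedges.  First
pull so that $c_i,c_j\le0$.  If $c_i=c_j\ne0$, use \eqref{double} to
arrange that $x_i(q)=x_j(q)$.  The new form $x_i-x_j$ then has index
less than $m$, and it vanishes at $q$ if it vanishes at $v$.
\end{proof}

\subsection{Proof of Proposition~\ref{wedge}}
Fix $\rho\in\cR$ with $\rho\subset\rho_0$, and use the notation above
for $\lambda_\rho$.  The set $\gamma=\{i\mid c_i\ne0\}$ is nonempty
because $v$ is primitive and $m\ge2$.  Pull so that $c_i<0$ for all
$i\in\gamma$, and put $u=u_\rho=p'-q'$.  This vector is primitive, and
\begin{equation}
\label{newanchor}
v=mu+\sum_{i\in\gamma}c_ie_i,\qquad -m<c_i<0.
\end{equation}
The operation \eqref{double} changes neither $\gamma$ nor $u$.

Suppose that a chart of height at most $m$ has all the $e_i$,
$i\in\gamma$, among its generators.  By \eqref{newanchor}, each of its
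forms $f$ satisfies $|f(v)-mf(u)|<m$, and hence $|f(u)|\le1$.  Thus
\begin{equation}
\label{one}
\text{such a chart has height one for the anchor $u$.}
\end{equation}

Let $\cE_\rho$ be the set of charts of $\cD$ that lie over $\rho$ and
have all the $e_i$, $i\in\gamma$, among their generators.  We call the
remaining generators of $\alpha\in\cE_\rho$, and the forms dual to
them, \emph{outer}.  By \eqref{newanchor}, outer weights are multiples
of $m$, and they are not all zero because $v\notin F$.  In Case II it
follows that $\alpha$ is a normal $\xi$-collar whose outer base
generators have weight zero.  The weight of $e_i$ in $\alpha$ lies in
$(-m,0]$ and is congruent to $c_i$, so it equals $c_i$.  Therefore the
apex of $\alpha$ is $u$.

\emph{Step 1: Shrinking $\lambda_\rho$.}  Let $z$ be an outer generator
of some $\alpha\in\cE_\rho$.  If $y(z)=0$, then either $z\in F$, so
that $z=e_j$ with $j\notin\gamma$, or we are in Case II and $z=u$.  In
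both situations $x_i(z)=0$ for $i\in\gamma$.  All other outer
generators have $y(z)>0$.  Hence, by applying \eqref{double} often
enough, we can achieve
\begin{equation}
\label{negative}
x_i(z)\le0\quad\text{for all $i\in\gamma$ and all outer generators $z$
of charts in $\cE_\rho$.}
\end{equation}
This fixes $\lambda_\rho$.  Let $\Lambda_0$ consist of all collars that
have been split off from $\lambda$, for all $\rho$.  Then (2) holds.

\emph{Step 2: Shrinking the charts of $\cE_\rho$.}  Take
$\alpha\in\cE_\rho$ and $i\in\gamma$, and adapt $\alpha$ to $x_i$ by
Lemma~\ref{cut}.  By \eqref{negative}, the only generator on which
$x_i$ is positive is $e_i$, and $x_i(e_i)=1$.  So each split is of a
pair $\{e_i,z\}$ with $z$ outer and $x_i(z)<0$.  The child that loses
$e_i$ is adapted, and we set it aside.  The other child has $z+e_i$ in
place of $z$.  It has the same outer forms and still satisfies
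\eqref{negative}.  When the process stops, $x_i$ vanishes on all outer
generators of the surviving chart.  Treating each $i\in\gamma$ in turn,
we are left with the chart
\[
\alpha^*=\{x_i\ge0\text{ for } i\in\gamma,\ \
f\ge0\text{ for the outer forms $f$ of }\alpha\}.
\]

We claim that
\begin{equation}
\label{cover}
\lambda_\rho=\bigcup_{\alpha\in\cE_\rho}\alpha^*\cap\{\eta\ge0\}.
\end{equation}
On $\alpha^*$ we have $\xi\ge0$ and $x_i\ge0$ for $i\in\gamma$.  For
$j\notin\gamma$ we also have $x_j\ge0$, by \eqref{good} and the
inclusion $\pi(\alpha)\subset\rho$.  So the right side is contained in
the left.

Conversely, let $b$ be an interior point of $\lambda_\rho$, and put
$g=\sum_{i\in\gamma}e_i$.  The points $b+tg$ with $t\ge0$ lie in
$\lambda_\rho\subset|\cD|$.  Some $\alpha\in\cD$ contains them for
arbitrarily large $t$, and hence contains $g$.  By \eqref{good},
$\pi(b+tg)$ is interior to $\rho$ for large $t$.  Thus $\rho$ is the
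member of $\cR$ over which $\alpha$ lies.  Now $\alpha\cap F$ is a face
of $\rho$ containing $g$, so $\alpha\in\cE_\rho$.  The outer forms of
$\alpha$ vanish at $g$ and are therefore nonnegative at $b$.  Hence
$b\in\alpha^*$, and \eqref{cover} follows by taking closures.

\emph{Step 3: Constructing $\cD_\rho$.}  Adapt each $\alpha^*$ to
$\eta$ by Lemma~\ref{cut}, and let $\cD_\rho$ consist of the resulting
charts on which $\eta\ge0$.  Since $\eta(e_i)=0$, no $e_i$ belongs to a
mixed pair, so the $e_i$ with $i\in\gamma$ remain generators.  Then (1)
follows from \eqref{cover} and \eqref{one}.  All charts constructed so
far have height at most $m$.  In Case I, we let $\cD_0$ consist of the
charts not placed in any $\cD_\rho$, and the proof is finished.

\emph{Step 4: The remaining charts in Case {\rm II}.}  First consider
the splits made in Step 3.  The only generator of $\alpha^*$ on which
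$\eta$ is negative is $u$, and $\eta(u)=-1$.  So each split involves
$u$, and the child that loses $u$ has $\eta\ge0$.  In the final chart
that keeps $u$, the form $\eta$ vanishes on all other generators.  By
\eqref{newanchor}, this chart is a $(-\eta)$-collar, as (4) requires.

Next, call a $\xi$-collar \emph{special} if all generators of its base
with nonzero weight lie in $F$.  We claim that every special collar
$\alpha\in\cD$ belongs to some $\cE_\rho$.  By \eqref{apex}, there is a
lattice point $g'\in\alpha\cap F$ with $g'\equiv-v\pmod{mN}$.  Let
$\alpha$ lie over $\rho\in\cR$.  Each form $z_j$ of $\lambda$ is
positive somewhere on $\rho$.  Indeed, if $z_j(v)\ne0$, then $z_j(g')$
is nonnegative and is not divisible by $m$.  If $z_j(v)=0$, then
$z_j=z_j\circ\pi$, and this is positive on the interior of $\alpha$.
As $\cR$ refines $\cO$, we conclude that $\rho\subset\rho_0$.  By
\eqref{newanchor}, the coordinate of $g'$ at $e_i$ is nonzero for each
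$i\in\gamma$.  Thus these $e_i$ are generators of $\alpha$, which
proves the claim.

The splits in Step 2 involve $e_i$ and a base generator $z$ of weight
zero with $y(z)>0$.  So a chart set aside there is a $\xi$-collar in
which the generator $z+e_i\notin F$ has weight $c_i\ne0$.  It is not
special.

Consequently, apart from the pieces of the $\alpha^*$, only low charts
and $\xi$-collars that are not special remain.  Normalize these
collars.  This changes neither the base nor the set of its generators
with weight zero.  By \eqref{apex}, the apex $u'$ of such a collar has
$y(u')>0$, so $\eta(u')=y(u')-1\ge0$.  On the base we have
$\eta=y\ge0$.  Hence the collar lies in $\lambda$.  Finally, adapt all
the low charts to $\eta$ by the last assertion of Lemma~\ref{cut}.
This produces only low charts and $(\pm\eta)$-collars.  Let $\cD_0$
consist of all charts outside the $\cD_\rho$.  Then (3) and (4)
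hold.\hfill\qed

\section{Induction on the Height}

\subsection{Height One}

\begin{proposition}
\label{base}
Assume $\mathrm F(n-1)$ and statement {\rm(2)} of Theorem~\ref{main}.
Then $\mathrm H(1)$ holds.
\end{proposition}

\begin{proof}
Let $\cA,\cB$ have height one and the same support.  By
Lemma~\ref{cut}, we may assume that this support is a single chart, so
that it is convex.  After splitting pairs of equal nonzero weight, each
chart has $v=p-q$, $v=p$ or $v=-q$ for suitable generators $p,q$.  Such
a chart projects onto a chart of $N/\Z v$.  Let $y_1,\dots,y_{n-1}$ be
the forms of the projection, and choose $t\in M$ with $t(v)=1$.  Then
the chart is defined by $y_1,\dots,y_{n-1}\ge0$ together with one of
\begin{equation}
\label{shapes}
s\le t\le s+y_a,\qquad s\le t,\qquad t\le s,
\end{equation}
where $s$ is an integral combination of the $y_i$.

Any split of the projection can be lifted to a refinement by charts of
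this kind.  If each of the two generators involved has only one
generator above it, a single split suffices.  Otherwise they are the
common image of $p,q$ and the image of a third generator $b$.  In that
case split $\{p,b\}$, and then split $\{q,b\}$ in the child that keeps
$b$.  The generators $p,q,b$ are replaced by one of
\begin{equation}
\label{lift}
(p,\ q,\ p+b),\qquad (q,\ p+b,\ q+b),\qquad (b,\ p+b,\ q+b),
\end{equation}
and each triple contains two vectors with difference $v$.

Complete the projection of each chart of $\cA$ and $\cB$ to a
dissection by orthants.  By $\mathrm F(n-1)$, all these dissections
have a common refinement.  After lifting the splits, every chart of
$\cA$ and $\cB$ projects onto a member of this refinement.  We may
treat each member $\rho$ separately.

Take an interior point of $\rho$ with rationally independent
coordinates.  The charts of $\cA$ above $\rho$ divide the fiber of the
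support over this point, which is an interval, into consecutive
subintervals.  By rational independence, the upper bound in
\eqref{shapes} for one chart is the same linear form as the lower bound
for the next.  The same is true for $\cB$.

If the interval is unbounded above, then the last chart on each side
has the form $s\le t$.  A split involving its generator $v$ replaces it
by $s\le t\le s+y_a$ and $s+y_a\le t$, for any chosen $a$.  In this way
we can make the last charts of $\cA$ and $\cB$ equal and discard them.
We deal with an interval that is unbounded below in the same way.  What
remains, after subtracting the common lower bound from $t$, is a pair
of chains with the same support.  Their words are rearrangements of
each other, so they are joinable by hypothesis.
\end{proof}

\subsection{Sweeping Along the Anchor}

\begin{proposition}
\label{sweep}
Let $m\ge2$, and assume $\mathrm H(m-1)$ and $\mathrm F(d)$ for all
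$d<n$.  Let $\sigma$ be a low chart or a collar.  Then every dissection
$\cA$ of $\sigma$ of height at most $m$ is joinable with $\{\sigma\}$.
\end{proposition}

\begin{proof}
We think of $v$ as pointing upward, and call an $\ell$-collar
\emph{upward} if $\ell(v)=m$.  Replacing $v$ by $-v$ if necessary, we
may assume that $\sigma$ is low or upward.

We first order the charts of $\cA$.  List the forms of all its charts,
with signs chosen so that they are nonnegative at $v$.  Adapt $\cA$ to
these forms by Lemma~\ref{cut}, and refine further to low charts,
collars and wedges.  Order the resulting charts lexicographically by
the signs of the listed forms, with negative before positive.  Charts
with the same signs descend from the same original chart.  Order them
by the first split that separates them, again taking the form of the
split to be nonnegative at $v$ and putting its negative side first.  We
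obtain charts $\alpha_1,\dots,\alpha_r$ such that, for $i<j$, some
nonzero $h\in M$ satisfies
\[
h(v)\ge0,\qquad h\le0\ \text{on }\alpha_i,\qquad h\ge0\ \text{on }
\alpha_j.
\]
A generic line parallel to $v$ thus meets the charts in increasing
order.  Put $U_j=\alpha_j\cup\dots\cup\alpha_r$.  Since $\sigma$ is
convex, a generic such line through $\alpha_j$ meets $U_j$ in an
interval whose lowest part is its intersection with $\alpha_j$.

We construct dissections $\cB_j$ of $U_j$, beginning with
$\cB_1=\{\sigma\}$, such that
\begin{equation}
\label{invariant}
\begin{aligned}
&\text{every chart of $\cB_j$ is low or is an upward collar}\\
&\text{whose base does not meet the interior of $U_j$.}
\end{aligned}
\end{equation}
At step $j$, we will refine $\cB_j$ to the union of $\cB_{j+1}$ and a
dissection of $\alpha_j$ that is joinable with $\{\alpha_j\}$.  This
will prove the proposition.

Write $\alpha=\alpha_j$.  The cylinder $\alpha+\R v$ is defined by
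finitely many forms of index zero.  Let $W$ be the part of it on which
all forms of $\alpha$ of index less than $m$ are nonnegative.  Adapt
$\cB_j$ to all the forms defining $W$, using Lemma~\ref{cut} with the
bound $m-1$ and Lemma~\ref{collar}(2).  This preserves
\eqref{invariant}.  Let $\cD$ be the set of charts that now lie in $W$,
so that $\alpha\subset|\cD|$.  The other charts go into $\cB_{j+1}$.

Our description of generic lines has two consequences.  First, every
form of $\alpha$ that is positive at $v$ is nonnegative on $|\cD|$.
Second, suppose that $\cD$ contains an $\ell$-collar.  By
\eqref{invariant}, a generic point of its base is the lowest point of
$U_j$ on its line, and so is the lowest point of $\alpha$ on that line.
Hence $\ell$ is a form of $\alpha$, and $\ell(v)=m$.  There are now
three possibilities.

Suppose that $\alpha$ has no weight $-m$.  Then $|\cD|=\alpha$, and
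Proposition~\ref{match} joins $\cD$ and $\{\alpha\}$.

Suppose that $\alpha$ is an $\eta$-collar with $\eta(v)=-m$.  Then all
charts of $\cD$ are low.  Adapt them to $\eta$ by the last assertion of
Lemma~\ref{cut}.  The resulting charts with $\eta\ge0$ dissect
$\alpha$, and Proposition~\ref{match} joins them with $\{\alpha\}$.
The others are low charts or $(-\eta)$-collars, and we put them into
$\cB_{j+1}$.

Finally, suppose that $\alpha$ is a wedge.  In the notation of
Section~3 with $\lambda=\alpha$, the form $y$ is nonnegative on
$\alpha+\R v$.  So $\cD$ belongs to Case II, and
Proposition~\ref{wedge} applies.  By $\mathrm H(m-1)$, used with the
anchor $u_\rho$, each $\cD_\rho$ is joinable with $\{\lambda_\rho\}$.
The charts of $\cD_0$ in $\alpha$ have the same support as
$\Lambda_0$, and Proposition~\ref{match} with $L=\{\xi,\eta\}$ joins
these two dissections.  The other charts of $\cD_0$ are low charts or
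$(-\eta)$-collars, and we put them into $\cB_{j+1}$.

In the last two cases, each new $(-\eta)$-collar is upward.  Its base
lies in $\alpha$ and therefore misses the interior of $U_{j+1}$.  Thus
$\cB_{j+1}$ satisfies \eqref{invariant}.
\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Statement (2) is a special case of $\mathrm F(n)$, so (1) implies (2).

Assume (2).  It then holds for smaller alphabets as well.  To see this,
take two words that do not use the last letter $k$, and join their
chains.  The facets of charts in the supporting hyperplane $y_k=0$ form
a dissection, which is initially the chain of the same word in $k-1$
letters.  A split either leaves this dissection unchanged or splits one
of its members.  So the two smaller chains are joinable.

By induction on $n$, we may therefore assume $\mathrm F(d)$ for $d<n$.
It remains to prove $\mathrm H(m)$ for all $m\ge1$.  The case $m=1$ is
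Proposition~\ref{base}.  Let $m\ge2$, assume $\mathrm H(m-1)$, and let
$\cA,\cB$ have the same support and height at most $m$.  Refine $\cB$
to low charts, collars and wedges, and adapt $\cA$ to all their forms
by Lemma~\ref{cut}.  This reduces us to the case $\cB=\{\sigma\}$.

If $\sigma$ is low or a collar, we are done by
Proposition~\ref{sweep}.  If $\sigma$ is a wedge, apply Case I of
Proposition~\ref{wedge} with $\lambda=\sigma$ and $\cD=\cA$.  Each
$\cD_\rho$ is joinable with $\{\lambda_\rho\}$ by $\mathrm H(1)$.  The
dissections $\cD_0$ and $\Lambda_0$ have the same support.  Adapt
$\cD_0$ to all forms of $\Lambda_0$ by Lemma~\ref{cut}.  Since
$\Lambda_0$ consists of collars, Proposition~\ref{sweep} applies to
each of its charts.  This proves $\mathrm H(m)$.
\end{proof}

\begin{remark}
The proof depends on treating the charts separately.  In a fan, a pair
must be split in all cones that contain it, and a pair that is harmless
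in one of them need not be harmless in another.  In dimension three,
this difficulty is overcome in \cite[Sections 3 and 4]{tz}.  We do not
know how to overcome it in higher dimensions.
\end{remark}

\section{Can Chains Always Be Joined?}

There is a natural way to try to join two chains.  Choose distinct
letters $a,b$, and divide the orthant into the halves $y_a\ge y_b$ and
$y_b\ge y_a$.  On the first half, use $y_a-y_b$ as the new coordinate
$y_a$.  By \eqref{lift}, a chain then refines over this half to the
chain of a word in which every $a$ has been replaced by $ab$ or by
$ba$.  We can choose the order at each occurrence, since the roles of
$p$ and $q$ in \eqref{lift} may be exchanged.  Over the second half,
every $b$ is replaced in the same way.

This gives a game on pairs of words that are rearrangements of each
other.  The first player names two letters $a,b$.  The second player
selects one of them.  The first player then replaces each occurrence of
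the selected letter, in both words, by $ab$ or $ba$, and wins when the
words are equal.  Since the second player has only two options at each
turn, a winning strategy has a finite tree.  It therefore gives a
common refinement of the two chains.

\begin{proposition}
\label{two}
The first player wins the game for words in two letters.
\end{proposition}

\begin{proof}
Let $i_j$ and $i'_j$ be the positions of the $j$th $a$ in the two
words, and put $\Delta=\sum_j|i_j-i'_j|$.  This is the area between the
two lattice paths defined by the words.  So we get the same number if
we use $b$, and $\Delta=0$ only when the words are equal.

By symmetry, suppose that the second player selects $a$.  In the first
new word, the number of $b$'s before the $j$th $a$ is $i_j-1$ or $i_j$,
as the first player wishes.  In the second it is $i'_j-1$ or $i'_j$.
Thus the first player can lower every nonzero term of $\Delta$ by one
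while keeping the other terms zero.
\end{proof}

Combining this with Theorem~\ref{main} gives the following.  Its first
assertion is the counterpart for dissections of the theorem of
\cite{tz}.

\begin{corollary}
The statement $\mathrm F(3)$ is true.  If the first player wins the
game for all pairs of rearranged words in $n-1$ letters, then
$\mathrm F(n)$ is true.
\end{corollary}

With a third letter $c$, the proof of Proposition~\ref{two} breaks
down.  After $a$ is selected, the letter $b$ inherits the displacement
of $a$ relative to $c$, and the first player's choices do not affect
this.

\begin{question}
Does the first player win for every number of letters?  If not, can the
two chains always be joined by other splits?
\end{question}

By Theorem~\ref{main}, a positive answer to either question would prove
chartwise strong factorization in all dimensions.  On the other hand,
chains are fans, and a star subdivision of a fan at a two-dimensional
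cone is a sequence of splits.  Hence a pair of chains that cannot be
joined would disprove strong factorization with toric centers of
codimension two.

\begin{thebibliography}{9}

\bibitem{ap}
K. Adiprasito and I. Pak, All triangulations have a common stellar
subdivision, arXiv:2404.05930.

\bibitem{cvr}
D. A. Cox and C. von Renesse, Primitive collections and toric
varieties, Tohoku Math. J. (2) 61 (2009), 309--332.

\bibitem{dcp}
C. De Concini and C. Procesi, Complete symmetric varieties II.
Intersection theory, in Algebraic groups and related topics, Adv. Stud.
Pure Math. 6, North-Holland, Amsterdam, 1985, 481--513.

\bibitem{karu}
K. Karu, Local strong factorization of toric birational maps,
J. Algebraic Geom. 14 (2005), 165--175.

\bibitem{morelli}
R. Morelli, The birational geometry of toric varieties, J. Algebraic
Geom. 5 (1996), 751--782.

\bibitem{oda}
T. Oda, Torus embeddings and applications, Tata Inst. Fund. Res.
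Lectures on Math. and Phys. 57, Springer-Verlag, Berlin--New York,
1978.

\bibitem{tz}
Y. Tschinkel and Z. Zhang, Oda's conjecture in dimension 3,
arXiv:2612.15257.

\bibitem{wlodarczyk}
J. W{\l}odarczyk, Decomposition of birational toric maps in blow-ups
and blow-downs, Trans. Amer. Math. Soc. 349 (1997), 373--411.

\end{thebibliography}

\end{document}
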